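\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{situ}[equation]{Situation}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}\newcommand{\cO}{\mathcal O}\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}\newcommand{\fM}{\mathfrak M}\newcommand{\fF}{\mathfrak F}
\newcommand{\bS}{\mathbb S}\newcommand{\cDT}{\mathcal{DT}}\newcommand{\cPT}{\mathcal{PT}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
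\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Crepant Resolution Conjecture for Donaldson--Thomas Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a categorical crepant resolution formula for $[\C^3/G]$, where $G$ is any finite subgroup of $\SL_3(\C)$. The hard Lefschetz condition is not assumed. The Donaldson--Thomas categories of the orbifold decompose semiorthogonally into products of quasi-BPS categories, indexed by broken lines, and the Donaldson--Thomas categories of points on the crepant resolution embed in them. For hard Lefschetz groups the decomposition categorifies the formula conjectured by Bryan, Cadman and Young and proved by Calabrese. The main tool is a categorical wall-crossing formula for framed representations of an arbitrary quiver with potential.
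\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The crepant resolution conjecture compares the Donaldson--Thomas (DT) invariants of a Calabi--Yau orbifold with those of a resolution of its coarse space. We show that, for zero-dimensional sheaves on a linear quotient, this comparison comes from a decomposition of categories, and that the decomposition exists without the hard Lefschetz condition.

Let $G\subset\SL_3(\C)$ be finite and let $\X=[\C^3/G]$. The $G$-Hilbert scheme $Y$ is a crepant resolution of $X=\C^3/G$, and there is an equivalence $\Phi\colon D(Y)\to D(\X)$ \cite{BKR}. The orbifold is \emph{hard Lefschetz} if the fibres of $Y\to X$ have dimension at most one. This happens only for subgroups of $\mathrm{SO}(3)$ and $\mathrm{SU}(2)$ \cite{BG}. For hard Lefschetz orbifolds, Conjecture 2 of \cite{BCY} reads
\begin{equation}\tag{C}\label{C}
DT_0(\X)=\frac{DT^\vee_{\rm exc}(Y)\,DT_{\rm exc}(Y)}{DT_0(Y)}.
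\end{equation}
Here $DT_0$ counts zero-dimensional substacks, $DT_{\rm exc}$ counts subschemes contracted to points of $X$, and $\vee$ changes the sign of the curve class. The abelian case is due to Young and Bryan \cite{You}. Calabrese \cite{Cal} proved \eqref{C} for all projective hard Lefschetz Calabi--Yau orbifolds. The conjecture for curves was proved under the same hypothesis in \cite{BCR}.

Let $d$ be a representation of $G$. The scheme $\Hilb_\X(d)$ of invariant ideals with quotient $d$ is the critical locus of $W=\tr(x[y,z])$ on a smooth variety, the noncommutative Hilbert scheme. The \emph{DT category} $\cDT_\X(d)$ is the category of matrix factorisations of $W$. Its periodic cyclic homology is the vanishing cycle cohomology, whose Euler characteristic is the DT invariant up to sign. A change of stability condition presents Hilbert schemes of $Y$ as critical loci of the same function, and gives categories $\cDT_Y(d)$.

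The building blocks are the \emph{quasi-BPS categories} $\bS^\theta(e,\mu)$ of P\u adurariu and Toda. They are attached to $\theta$-semistable objects of class $e$, and they depend on a slope $\mu\in\Q/\Z$. For every $G$ and every $d$ we construct a semiorthogonal decomposition
\begin{equation}\tag{$\bigstar$}\label{star}
\cDT_\X(d)=\Big\la\, \MF\big(\bS^{\theta^1}(e_1,\mu_1)\boxtimes\dots\boxtimes\bS^{\theta^k}(e_k,\mu_k)\big)\,\Big\ra .
\end{equation}
The index set is explicit (Definition \ref{broken}) and can be computed from the character table of $G$. When $d$ is $n$ times the regular representation $\delta$, the resolution appears as a semiorthogonal component:
\begin{equation}\tag{$\bigstar\bigstar$}\label{starstar}
\cDT_Y(n\delta)\hookrightarrow\cDT_\X(n\delta).
\end{equation}
The left-hand side is the DT category of $\Hilb^n(Y)$. Both statements are in Theorem \ref{main}.

Write $\approx$ between two categories which have semiorthogonal decompositions with the same components. If $\X$ is hard Lefschetz, we obtain (Theorem \ref{HL})
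\begin{equation}\tag{C$^{\rm cat}$}\label{Ccat}
\cDT_\X(d)\approx\bigoplus_{d'+d''=d}\cPT^\vee_Y(d')\boxtimes\cDT_Y(d''),\qquad
\cDT_Y(d)\approx\bigoplus_{n\ge0}\cDT_Y(n\delta)\boxtimes\cPT_Y(d-n\delta).
\end{equation}
Here $\cPT_Y$ and $\cPT_Y^\vee$ are DT categories of stable pairs on $Y$. The two sides therefore have the same algebraic K-theory and Hochschild homology, and agree under every other additive invariant. Taking Euler characteristics gives \eqref{C} for $[\C^3/G]$.

\begin{rmk*}
We do not treat projective orbifolds. For these the categories would first have to be glued from local critical charts, and we do not attempt this. Our DT categories are defined by explicit global charts, as in \cite{Tod,PT1}.
\end{rmk*}

The closest earlier results are Toda's decomposition for the conifold \cite{Tod}, and those of P\u adurariu and Toda for $\C^3$, for the local DT/PT correspondence and for framed symmetric quivers \cite{PT1,PT2,PT3}. In all of these the unframed quiver is symmetric. For a McKay quiver, symmetry is equivalent to the hard Lefschetz condition.

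Our local arguments adapt the methods of \v Spenko--Van den Bergh \cite{SVdB} and Halpern-Leistner--Sam \cite{HLS}. Comparing the two sides of a wall through nested windows is an idea from \cite{KT,PT2}. Finding $\Hilb(Y)$ among framed quiver moduli goes back to Nagao--Nakajima \cite{NN}. At the level of numbers, the path we follow is the attractor flow of \cite{Den}, or equivalently a broken line in the sense of \cite{GHKK}; see also \cite{Bri,DM}.

\subsubsection*{A sketch of the proof}
We move the stability condition from the chamber of the Hilbert scheme to a chamber where the moduli space is empty. At a general point of a wall, the unframed stable factors have proportional classes. Their Ext quiver is then symmetric, even if the original quiver is not. The only asymmetry comes from the framed factor, and it is measured by an integer $c$.

Locally, the derived categories on the two sides of the wall are described by polytopes $Z$ and $Z+\square$, where $\square$ is a box of side $|c|$. We sort the weights in $Z+\square$ by their displacement from the nearest point of $Z$. A maximum principle shows that this displacement lies in $\square$. It follows that the larger category decomposes into the smaller one and Hall products of quasi-BPS categories.

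Along an arbitrary path the category would sometimes grow and sometimes shrink. However, $c$ is a linear function of the class defining the wall, and this function gives a direction in which the category always shrinks. Each piece that splits off has its own direction, so the path bends. In the hard Lefschetz case the path stays straight, and the decomposition becomes a product formula.

\subsubsection*{Structure of the paper}
The first section proves the decomposition across one wall. The second iterates it and applies the result to $\X$ and $Y$.

\subsubsection*{Conventions}
The ground field is $\C$, and $D(-)$ denotes the bounded derived dg category of coherent sheaves. The subcategory \emph{generated} by some objects is the smallest thick subcategory containing them. All our decompositions have finitely many non-zero components.

\section{The Decomposition across a Wall}

Let $Q$ be a finite quiver with vertex set $I$. Add a vertex $\infty$ and finitely many arrows, in either direction, between $\infty$ and $I$. Let $\chi=\dim\Hom-\dim\Ext^1$ be the Euler form of the enlarged quiver. A representation is \emph{unframed} if it is zero at $\infty$. It is \emph{framed of class} $d\in\N^I$ if it is $\C$ at $\infty$ and has dimension vector $\tilde d=(1,d)$. For $e\in\Z^I$ put
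\[
\kappa_d(e)=\chi(e,\tilde d)-\chi(\tilde d,e).
\]

Let $\theta\colon\Z^I\to\R$ be linear. An unframed representation $N$ is \emph{semistable} if $\theta(N)=0$ and $\theta\geq0$ on its subrepresentations. A framed representation is \emph{semistable} if $\theta\ge0$ on its unframed subrepresentations and $\theta\le0$ on its unframed quotients. Dividing the semistable loci by $\prod_{i\in I}\GL(e_i)$ and $\prod_{i\in I}\GL(d_i)$ gives smooth stacks $\fM^\theta(e)$ and $\fF^\theta(d)$ respectively. Both have quasi-projective good moduli spaces \cite{Kin}. If $\theta(e)\ne0$ for all $0<e\le d$, then $\fF^\theta(d)$ is a smooth variety, denoted $M^\theta(d)$.

\begin{situ}\label{wall}
Assume that $\ker\theta=\Z\gamma$ for some non-zero $\gamma\in\N^I$. Fix $d$ and set $c=\kappa_d(\gamma)$. Let $M^+(d)\subset\fF^\theta(d)$ be the locus of representations with no non-zero unframed quotient of class in $\Z\gamma$. Let $M^-(d)$ be the locus with no such subrepresentation.
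\end{situ}

Thus $M^\pm(d)=M^{\theta'}(d)$ for $\theta'$ near $\theta$ with $\pm\theta'(\gamma)>0$. The integer $c$ does not change if $d$ is replaced by $d-m\gamma$. We drop $\theta$ from the notation for the rest of this section.

A map $\nu$ from $B\Gm$ to $\fM(m\gamma)$ or $\fF(d)$ is a graded semistable representation $\bigoplus N_j$, with the framing in degree zero. For $j\neq0$ the class of $N_j$ is $m_j\gamma$. Put
\[
\ell(\nu)=\sum_j jm_j,\qquad \ell_+(\nu)=\sum_{j>0}jm_j,\qquad n(\nu)=-\sum_{j>j'}(j-j')\chi(N_{j'},N_j).
\]
The last number is the sum of the positive weights of the tangent complex.

For a function $b$ of $\nu$, the \emph{window with bound} $b$ is the category of complexes $E$ such that, for all $\nu$, the weights of $\nu^*E$ are at most $b(\nu)$. The derived category of a variety is the window with bound $0$. The symbol $\boxtimes$ between windows denotes the window on the product of the stacks whose bound is the sum of the bounds.

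\begin{defn}[cf.\ \cite{PT3}]
Let $e=m\gamma$ with $m>0$. The quasi-BPS category $\bS(e)_w\subset D(\fM(e))$ is the window with bound $\frac12n+\frac wm\ell$. We write
\[
\bS(e,\mu)=\bS(e)_{m\mu+\chi(e,e)/2}.
\]
\end{defn}

Scalars act on objects of $\bS(e)_w$ with weight $w$, so this category is zero unless $w\in\Z$. Since $\gamma$ is primitive, some product of powers of determinants of tautological bundles has weight $\ell$. Tensoring by it shows that, up to equivalence, $\bS(e,\mu)$ depends only on $\mu$ modulo $1$.

\begin{thm}\label{cross}
In Situation \ref{wall}, suppose that $c\ge0$. There is a semiorthogonal decomposition
\[
D(M^+(d))=\Big\la\,\bS(m_1\gamma,\mu_1)\boxtimes\dots\boxtimes\bS(m_k\gamma,\mu_k)\boxtimes D\big(M^-(d-\textstyle\sum m_s\gamma)\big)\,\Big\ra
\]
indexed by $k\ge0$, $m_s>0$ and $c\ge\mu_1>\dots>\mu_k>0$. If $c<0$, the same holds with $|c|$ in place of $c$ and with $M^+$ and $M^-$ exchanged.

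The decomposition is linear over the regular functions on $\fF(d)$. It remains valid after taking $\boxtimes$ with any product of quasi-BPS categories and derived categories of smooth varieties.
\end{thm}

Passing to the opposite quiver and to $-\theta$ exchanges $M^+$ and $M^-$ and changes the signs of $c$ and $w$. It thus replaces $\bS(e,\mu)$ by a category equivalent to $\bS(e,-\mu)$. As $(0,|c|]$ is a set of representatives for $\R/c\Z$, the case $c<0$ follows from the case $c>0$. From now on $c\ge0$, and we proceed in steps.

\medskip\noindent\textsc{Step 1.}
For an irrational number $\zeta$, let $\W^\pm_\zeta(d)\subset D(\fF(d))$ be the window with bound
\[
b^\pm=\tfrac12n\pm\tfrac c2\ell_++\zeta\ell .
\]
We describe these windows near a closed point $o$ of the good moduli space $B$ of $\fF(d)$.

The point $o$ is represented by $E=E_\infty\oplus\bigoplus_jS_j\otimes V_j$. Here $E_\infty$ is framed and stable, and the $S_j$ are distinct stable unframed representations, of classes $r_j\gamma$. Set $H=\prod\GL(V_j)$ and $R=\Ext^1(E,E)$. We have $\chi(S_j,S_{j'})=r_jr_{j'}\chi(\gamma,\gamma)$, which is symmetric in $j,j'$, and
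\[
\dim\Ext^1(E_\infty,S_j)-\dim\Ext^1(S_j,E_\infty)=cr_j .
\]
Hence
\[
R=R_0\oplus F,\qquad R_0\cong R_0^\vee,\qquad F=\bigoplus_jV_j^{\oplus cr_j}.
\]
We view $R$ as a space of framed representations of the Ext quiver. The summand $F$ consists of arrows leaving $\infty$.

By Luna's slice theorem \cite{Lun1}, $\fF(d)\to B$ and $[R/H]\to R/\!\!/H$ become isomorphic over a common affine \'etale neighbourhood of $o$ and $0$. The stacks of graded and of filtered objects are the stacks of maps from $B\Gm$ and $[\mathbb A^1/\Gm]$. They commute with base change on $B$. For $[R/H]$ they are the unions of the stacks $[R^\lambda/L]$ and $[R^{\lambda\ge0}/P]$, where $\lambda$ runs over the dominant cocharacters, with Levi and parabolic subgroups $L\subset P$ \cite[\S1.4]{HL2}.

After shrinking the neighbourhood, the tautological bundle is $\cO$ tensored with its fibre at the origin. So $\ell$ and $\ell_+$ depend only on $\lambda$, as does $n$. The loci $M^\pm$ are defined by the absence of certain filtrations. In the chart, $M^+$ therefore consists of the points of $R$ with no non-zero unframed quotient, and $M^-$ of those with no non-zero unframed subrepresentation.

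Choose bases of the $V_j$ and let $A$ be their disjoint union. Put $r_a=r_j$ for $a\in V_j$. The weight lattice of $H$ has a basis $(\epsilon_a)_{a\in A}$, and real cocharacters are vectors $\lambda\in\R^A$. Set
\[
\lambda^\flat=\sum_a r_a\lambda_a\epsilon_a,\qquad|\lambda^\flat|^2=|\lambda|^2=\sum_a r_a\lambda_a^2 .
\]
Writing $\mathbf 1=(1,\dots,1)$, define the Weyl-invariant polytopes
\[
Z=\zeta\mathbf 1^\flat+\sum_\beta[0,\tfrac12]\beta,\qquad \square=([0,c]^A)^\flat .
\]
Here $\beta$ runs over the weights of $R_0$, with multiplicity. Let $h(\lambda)$ be the maximum of $\lambda$ on $Z$, and let $\rho$ be half the sum of the positive roots. The maximum of $\lambda$ on $\square$ is $c\ell_+(\lambda)$. For dominant $\lambda$ we have
\[
b^-(\lambda)=h(\lambda)-\la\lambda,\rho\ra,\qquad b^+(\lambda)=h(\lambda)+c\ell_+(\lambda)-\la\lambda,\rho\ra .
\]
Let $V(\xi)$ be the bundle on $[R/H]$ given by the irreducible representation of highest weight $\xi$. A dominant vector belongs to a Weyl-invariant polytope if and only if it satisfies the supporting inequalities for dominant $\lambda$. Thus
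\begin{equation}\label{local}
V(\xi)\in\W^-\iff\xi+\rho\in Z,\qquad V(\xi)\in\W^+\iff\xi+\rho\in Z+\square .
\end{equation}

Conversely, near $o$ any object has a minimal resolution whose terms are $\cO$ tensored with the cohomology of its derived fibre at the origin. So every object of $\W^\pm$ is, near $o$, generated by the bundles in \eqref{local}. The same argument applies to windows on $[R^\lambda/L]$, because $R^\lambda/\!\!/L\to R/\!\!/H$ is finite \cite{Lun2} and has a single point over $0$.

\medskip\noindent\textsc{Step 2.}
Write a real weight as $x=z+\lambda(x)^\flat$, where $z$ is the point of $Z$ nearest to $x$. Equivalently, $\lambda(x)=\lambda$ if and only if $x-\lambda^\flat$ lies in the face $Z^\lambda$ on which $\lambda$ is maximal. For an integral weight $\xi$ put $\lambda_\xi=\lambda(\xi+\rho)$.

\begin{lem}\label{near}
\leavevmode
\begin{enumerate}
\item If $\xi$ is dominant, so is $\lambda_\xi$. If $\lambda_\xi$ is dominant and $\xi$ is dominant for its Levi subgroup, then $\xi$ is dominant.
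\item We have $x\in Z+\square$ if and only if $\lambda(x)\in[0,c]^A$.
\item Let $\lambda=\lambda(x)$. Let $y$ be the sum of $x$ and a non-empty submultiset of the weights $\beta$ of $R_0$ with $\la\lambda,\beta\ra<0$. Then $y\in Z+\lambda^\flat$ and $|\lambda(y)|<|\lambda|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x=z+\lambda^\flat$ and $z=\zeta\mathbf 1^\flat+\sum s_\beta\beta$. As $z\in Z^\lambda$, we have $s_\beta=\frac12$ when $\la\lambda,\beta\ra>0$ and $s_\beta=0$ when $\la\lambda,\beta\ra<0$.

(1) The reflection of $z$ in a root $\alpha$ lies in $Z$, so $\la\alpha^\vee,z\ra\la\lambda,\alpha\ra\ge0$. Hence, whenever $\la\lambda,\alpha\ra\neq0$, the number $\la\alpha^\vee,x\ra$ is non-zero and has the same sign. Take $x=\xi+\rho$ and recall that $\xi$ is dominant exactly when $\xi+\rho$ is strictly dominant.

(2) One direction is clear. For the other, suppose $x=z'+u^\flat$ with $z'\in Z$ and $u\in[0,c]^A$. Let $\varphi\colon\R\to\R$ be non-decreasing with $\varphi(0)=0$, and apply it to $\lambda$ coordinatewise. The non-zero weights of $R_0$ have the form $\pm\epsilon_a$ or $\epsilon_a-\epsilon_{a'}$. So if $\la\varphi(\lambda),\beta\ra$ is non-zero, then $\la\lambda,\beta\ra$ is non-zero with the same sign. It follows that $z$ also maximises $\varphi(\lambda)$ on $Z$. Comparing $z$ with $z'$ gives
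\[
\sum_a r_a\varphi(\lambda_a)(\lambda_a-u_a)\le0 .
\]
Let $\varphi$ be $-1$ below $0$, zero on $[0,c]$ and $1$ above $c$. Each $a$ with $\lambda_a\notin[0,c]$ contributes a positive term and the others contribute zero. So there is no such $a$.

(3) Match each chosen $\beta$ with its own copy of $-\beta$, and exchange their coefficients $0$ and $\frac12$. This adds $\beta$ to $z$. Hence $y=z'+\lambda^\flat$ with $z'\in Z$. Since $\la\lambda,z'\ra<\la\lambda,z\ra$, the point $z'$ is not in $Z^\lambda$. It is therefore not the point of $Z$ nearest to $y$.
\end{proof}

\medskip\noindent\textsc{Step 3.}
A dominant real cocharacter $\lambda$ gives a diagram
\[
[R^\lambda/L]\xleftarrow{\ q\ }[R^{\lambda\ge0}/P]\xrightarrow{\ p\ }[R/H].
\]
The map $p$ is proper and representable, so $p^*$ has a left adjoint $p_!=p_*(-\otimes\omega_p^\bullet)$. Put $\Psi_\lambda=p_!q^*$. Let $V_L(\xi)$ be the analogue of $V(\xi)$ on $[R^\lambda/L]$.

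\begin{lem}\label{koszul}
Let $\xi$ be dominant and $\lambda=\lambda_\xi$. Assume that all $\lambda_a\ge0$, or that $F=0$. Then $\Psi_\lambda V_L(\xi)$ is an iterated extension of one copy of $V(\xi)$ and of shifts of bundles $V(\xi')$ with $|\lambda_{\xi'}|<|\lambda|$. If $V(\xi)$ is in $\W^+$, then so are these $V(\xi')$.
\end{lem}

\begin{proof}
Let $N=R/R^{\lambda\ge0}$. By assumption its weights are the $\lambda$-negative weights of $R_0$. Factor $p$ through $[R/P]$. The left adjoint for the closed immersion sends $\cO$ to the Koszul complex $\cO\to N\to\Lambda^2N\to\cdots$.

Next, $V_L(\xi)$ is the image of the character $\xi$ of the Borel subgroup under the left adjoint of restriction from $P$. By Borel--Weil--Bott, the left adjoint of restriction from $H$ sends a character $\eta$ to zero or to a shift of $V(\eta')$, where $\eta'+\rho$ is Weyl-conjugate to $\eta+\rho$. It sends a dominant $\eta$ to $V(\eta)$. Filter $\Lambda^jN$ by characters and apply Lemma \ref{near}(2) and (3).
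\end{proof}

If $F=0$, there is a second complex with the same description, supported on $H\cdot R^{\lambda\le0}$. It is the ordinary pushforward of $V_L(\xi)$ from $[R^{\lambda\le0}/P^-]$, where $P^-$ is the opposite parabolic. The proof is the same, since $(R/R^{\lambda\le0})^\vee$ has the same weights as $N$.

\medskip\noindent\textsc{Step 4.}
We now compare the windows with the two sides of the wall.

\begin{lem}\label{window}
The restriction functors $\W^\pm_\zeta(d)\to D(M^\pm(d))$ are equivalences.
\end{lem}

\begin{proof}
Both sides are global sections of \'etale sheaves of dg categories on $B$. It therefore suffices to prove full faithfulness and essential surjectivity near each $o$, where we use the chart of Step 1.

A point of $R$ lies in $M^\pm$ if and only if $\pm\ell(\lambda)\ge0$ for all $\lambda$ under which it has a limit. So $M^\pm$ is a GIT semistable locus. Its complement has a Kempf--Ness stratification, whose cocharacters minimise $\pm\ell(\lambda)/|\lambda|$. The determinant of the conormal bundle to the stratum of $\lambda$ has weight $n(-\lambda)$. By \cite[Theorem 2.10]{HL1}, restriction is fully faithful on complexes whose $\lambda$-weights lie in a fixed half-open interval of length $n(-\lambda)$, for each stratum.

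On $\W^\pm$ the weights lie in $[-b^\pm(-\lambda),b^\pm(\lambda)]$. The endpoints are irrational because $\ell(\lambda)\ne0$. The length of this interval is
\[
n(-\lambda)-c\ell_+(-\lambda)\quad\text{for }\W^-,\qquad n(-\lambda)+c\ell_+(\lambda)\quad\text{for }\W^+.
\]
This proves full faithfulness for $\W^-$. For $\W^+$, note that a point with a limit under $\lambda$ also has one under $\min(\lambda,0)$. If $\ell(\lambda)<0$ and some $\lambda_a>0$, this replacement strictly lowers $\ell(\lambda)/|\lambda|$. Hence $\ell_+(\lambda)=0$ for the Kempf--Ness cocharacters of $M^+$, as required.

The bundles $V(\xi)$ generate $D(M^\pm)$ in the chart. It remains to show that each of them is generated, on $M^\pm$, by those in the window. Suppose first that $F=0$ and that $\lambda=\lambda_\xi\ne0$. All points of one of the spaces $R^{\lambda\ge0}$, $R^{\lambda\le0}$ have a non-zero unframed subrepresentation, and all points of the other have a non-zero unframed quotient. So, for either sign, one of the two complexes of Step 3 vanishes on $M^\pm$. The claim follows by induction on $|\lambda_\xi|$.

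For general $F$, the claim for $M^-$ follows by pulling back along $R\to R_0$, since arrows leaving $\infty$ play no role in the definition of $M^-$. The claim for $M^+$ follows by restricting from the self-dual representation $R\oplus F^\vee$. Indeed, its polytope for the parameter $\zeta+c/2$ is $Z+\square$.
\end{proof}

\medskip\noindent\textsc{Step 5.}
For dominant $\lambda\in[0,c]^A$, let $\A_\lambda\subset D([R^\lambda/L])$ be generated by the $V_L(\xi)$ with $\lambda_\xi=\lambda$. By Lemma \ref{near}(1), all these $\xi$ are dominant for $H$.

\begin{lem}\label{sod}
Each $\Psi_\lambda$ is fully faithful on $\A_\lambda$. The images, ordered by increasing $|\lambda|$, form a semiorthogonal decomposition of the category generated by the bundles $V(\xi)\in\W^+$. Distinct images with the same $|\lambda|$ are orthogonal.
\end{lem}

\begin{proof}
Generation follows from Lemmas \ref{near}(2) and \ref{koszul}, by induction on $|\lambda_\xi|$.

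The cocharacter $\lambda$ acts on $\A_\lambda$ with the single weight
\[
w_\lambda=|\lambda|^2+h(\lambda)-\la\lambda,\rho\ra .
\]
On complexes of this weight, $\Psi_\lambda$ has a right adjoint $\Psi^R_\lambda$, namely the part of $q_*p^*$ of weight $w_\lambda$. Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $P$. Then $q_*p^*V(\xi')$ is the Chevalley--Eilenberg complex of $\mathfrak u$ with values in the sections of $V(\xi')$ on $R^{\lambda\ge0}$. The weights of $\mathfrak u^\vee$ and of the coordinates on $R^{\lambda>0}$ are negative. So the top $\lambda$-weight of this complex is $\la\lambda,\xi'\ra$, and the part of that weight is $V_L(\xi')$. Moreover
\[
\la\lambda,\xi'\ra\le\la\lambda,\lambda_{\xi'}^\flat\ra+h(\lambda)-\la\lambda,\rho\ra .
\]
By Cauchy--Schwarz we obtain
\[
\Psi^R_\lambda V(\xi')=
\begin{cases}
V_L(\xi')&\text{if }\lambda_{\xi'}=\lambda,\\
0&\text{if }\lambda_{\xi'}\ne\lambda\text{ and }|\lambda_{\xi'}|\le|\lambda|.
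\end{cases}
\]
Together with Lemma \ref{koszul}, this gives the orthogonality statements. It also shows that $\Psi_\lambda^R\Psi_\lambda V_L(\xi)\cong V_L(\xi)$ when $\lambda_\xi=\lambda$. The unit of adjunction is split injective on $V_L(\xi)=\Psi_\lambda^RV(\xi)$, by the triangle identity. A split injective endomorphism of a vector bundle is invertible, so $\Psi_\lambda$ is fully faithful on $\A_\lambda$.
\end{proof}

\medskip\noindent\textsc{Step 6.}
It remains to identify the categories $\A_\lambda$ and to glue. Put $g=-\chi(\gamma,\gamma)$ and $g'=-\chi(\gamma,\tilde d)$. Take $\zeta=\varepsilon-g'/2$, where $\varepsilon>0$ is irrational and $2\varepsilon\sum_id_i<1$.

Let $u_1>\dots>u_k$ be the non-zero values of $\lambda$. Let $m_s$ be the sum of the $r_a$ with $\lambda_a=u_s$, and put $m=\sum m_s$. Let $Z_L=\sum[0,\frac12]\beta$, summed over the weights of $R_0^\lambda$. The condition $\lambda_\xi=\lambda$ reads
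\[
\xi+\rho_L\in Z_L+(\lambda+\zeta\mathbf 1+\sigma)^\flat,\qquad\text{where}\quad
\sigma^\flat=\frac12\sum_{\la\lambda,\beta\ra>0}\beta-\frac12\sum_{\la\lambda,\alpha\ra>0}\alpha .
\]
Here $\beta$ runs over weights of $R_0$ and $\alpha$ over roots. For $a\neq a'$, the multiplicity of $\epsilon_a-\epsilon_{a'}$ in $R_0$, minus its multiplicity as a root, is $gr_ar_{a'}$. The multiplicity of $\epsilon_a$ in $R_0$ is $r_a(g'-g\sum_{a'}r_{a'})$. Hence
\[
\sigma_a=\frac{g'}2-\frac{gm_s}2-g\sum_{t<s}m_t\quad\text{if }\lambda_a=u_s,\qquad\sigma_a=-\frac{gm}2\quad\text{if }\lambda_a=0 .
\]
In particular $\lambda+\zeta\mathbf 1+\sigma$ is constant on each block. By the computation of Step 1, applied to $L$, the generators of $\A_\lambda$ are exactly the bundles $V_L(\xi)$ satisfying the bound of
\begin{equation}\label{piece}
\bS(m_1\gamma)_{w_1}\boxtimes\dots\boxtimes\bS(m_k\gamma)_{w_k}\boxtimes\W^-_{\zeta-gm/2}(d-m\gamma),
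\end{equation}
where
\[
w_s=m_s\mu_s+\tfrac12\chi(m_s\gamma,m_s\gamma)-gm_s\sum_{t<s}m_t,\qquad\mu_s=u_s+\varepsilon .
\]
This category vanishes unless $\mu_s\in\frac1{2m_s}\Z$ for all $s$. In that case $0<u_s\le c$ is equivalent to $0<\mu_s\le c$, by the choice of $\varepsilon$.

Now fix a sequence $(m_s,\mu_s)$ as in the theorem. Consider the stack of filtered representations whose factors lie in $\fM(m_1\gamma),\dots,\fM(m_k\gamma),\fF(d-m\gamma)$, in this order. It defines a functor $p_!q^*$ from \eqref{piece} to $D(\fF(d))$. Near $o$ this functor is the sum of the $\Psi_\lambda$ over those $\lambda$ with the given $u_s$ and $m_s$. All of them have $|\lambda|^2=\sum m_su_s^2$, a number which does not depend on $o$. Order the sequences by this number.

By Lemma \ref{sod}, these functors land in $\W^+_\zeta(d)$, are fully faithful and have semiorthogonal images, since each assertion is local on $B$. Every object of $\W_\zeta^+(d)$ locally has a filtration with factors in the images. Semiorthogonality makes this filtration unique up to contractible choice, so it descends to $B$. Lemma \ref{window}, together with line bundle twists on the factors, turns the resulting decomposition into the one stated.

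All the functors used are linear over functions on $B$. If there are additional $\boxtimes$-factors, we work over the product of the good moduli spaces. The local generators are then external products, and Lemmas \ref{window} and \ref{sod} carry over by the K\"unneth formula. This proves Theorem \ref{cross}.\qed

\section{The Formula for DT Categories}

\subsection*{Reminder}
Let $W$ be a regular function on a smooth quotient stack, and let $i$ be the inclusion of its derived zero fibre. For a thick subcategory $\mathcal C$ of the derived category, $\MF(\mathcal C)$ is the idempotent completion of
\[
\{E\in D(W^{-1}(0)) : i_*E\in\mathcal C\}\big/\la i^*\mathcal C\ra .
\]
For a variety $M$ and $\mathcal C=D(M)$, this is the idempotent-completed category of matrix factorisations \cite{Orl}, which we denote by $\MF(M)$. On a product we use the sum of the potentials, and we write $\MF(M)\boxtimes\MF(M')$ for $\MF(M\times M')$.

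The numerator above is the category of modules in $\mathcal C$ over the $\C[W]$-algebra $\C$. So $\C[W]$-linear functors, adjunctions and triangles of functors all pass to $\MF$. In particular, a finite $\C[W]$-linear semiorthogonal decomposition induces one of $\MF$; see \cite{Pre,HLP}. The trace of a potential on $Q$ is additive in short exact sequences, so this applies to Theorem \ref{cross}.

\subsection*{Broken lines}
Suppose now that all arrows at $\infty$ leave $\infty$. Let $f_i$ be the number ending at $i$, and put $f(e)=\sum f_ie_i$. Then
\[
\kappa_d(e)=f(e)+\chi(e,d)-\chi(d,e).
\]
Fix a linear function $\theta$ which is injective on $\Z^I$.

\begin{defn}\label{broken}
Let $(e_1,\mu_1),\dots,(e_k,\mu_k)$ be a sequence with $0\ne e_s\in\N^I$ and $\sum e_s=d$. Let $\gamma_s$ be the primitive vector in the direction of $e_s$, and let $\kappa^s=\kappa_{e_s+\dots+e_k}$. The sequence is a \emph{broken line of class} $d$ if the following conditions hold.
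\begin{itemize}
\item $0<\mu_s\le|\kappa^s(\gamma_s)|$ for all $s$.
\item Set $\theta^0=\theta$ and $\theta^s=\theta^{s-1}-t_s\kappa^s$, where $t_s$ is determined by $\theta^s(e_s)=0$. Then $t_s\ge0$.
\item If $t_s=0$, then $\mu_{s-1}>\mu_s$.
\end{itemize}
\end{defn}

\begin{thm}\label{flow}
There is a semiorthogonal decomposition, indexed by the broken lines of class $d$,
\[
D(M^\theta(d))=\big\la\,\bS^{\theta^1}(e_1,\mu_1)\boxtimes\dots\boxtimes\bS^{\theta^k}(e_k,\mu_k)\,\big\ra .
\]
For any potential on $Q$, it induces a decomposition of $\MF(M^\theta(d))$.
\end{thm}

\begin{proof}
We first check that Situation \ref{wall} applies at every wall we meet. Suppose $\theta^{s-1}$ is injective on $\ker\kappa^s$, as is the case for $s=1$. Then every $\theta^{s-1}-t\kappa^s$ is injective on $\ker\kappa^s$. Its kernel therefore has rank at most one, and $\kappa^s$ is injective on that kernel. In particular $\ker\theta^s=\Z\gamma_s$. Since $\kappa^{s+1}(\gamma_s)=\kappa^s(\gamma_s)\ne0$, the hypothesis holds again for $s+1$.

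Now follow the ray $\theta-t\kappa_d$ for $t\ge0$. The moduli space of class $d$ changes at finitely many walls. At a wall with kernel $\Z\gamma$, the ray passes from $M^+$ to $M^-$ if $\kappa_d(\gamma)>0$, and from $M^-$ to $M^+$ if $\kappa_d(\gamma)<0$. In both cases Theorem \ref{cross} decomposes the category before the wall in terms of the moduli spaces of classes $d-m\gamma$ after it. For each of these, continue from the wall in the direction $-\kappa_{d-m\gamma}$. This leads to the correct side because $\kappa_{d-m\gamma}(\gamma)=\kappa_d(\gamma)$.

For $d\ne0$, the moduli space far along any such ray is empty. Indeed, if $f(d)=0$ then every framed representation is decomposable. If $f(d)>0$ then $\kappa_d(d)=f(d)>0$, so the unframed subrepresentation of class $d$ eventually destabilises. For $d=0$ the moduli space is a point. By induction on $d$ the process ends, and the components it produces are those listed.
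\end{proof}

\subsection*{The orbifold and its resolution}

\begin{situ}\label{orb}
Let $V=\C^3$ and let $G\subset\SL(V)$ be finite. Let $Q$ be the McKay quiver. Its vertices are the irreducible representations $U_i$ of $G$, with $U_0$ trivial. A representation of $Q$ is a $G$-module $N$ with an equivariant map $V^\vee\otimes N\to N$. Let $x,y,z$ be the components of this map and put $W=\tr(x[y,z])$. Add a single arrow from $\infty$ to $0$. Choose $\theta$ injective on $\Z^I$ and positive on every $U_i$.
\end{situ}

The critical locus of $W$ is cut out by the commutators of $x,y,z$. It parametrises zero-dimensional sheaves $N$ on $\X$, and a framing is a map $\cO_\X\to N$. A framed representation is $\theta$-stable exactly when the framing generates it. So the critical locus in $M^\theta(d)$ is $\Hilb_\X(d)$, and
\[
\cDT_\X(d)=\MF(M^\theta(d)).
\]

Let $\bigoplus_iT_i\otimes U_i$ be the tautological bundle on $Y$. The $T_i$ are globally generated, $T_0=\cO_Y$, and $\bigotimes\det T_i$ is ample. The equivalence of \cite{BKR} is
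\[
\Phi(E)=\bigoplus_iR\Gamma(Y,E\otimes T_i)\otimes U_i .
\]
It sends $\cO_y$ to the cluster parametrised by $y$. It sends $\cO_Y$ to $\cO_\X$, because $R\Hom(\cO_\X,\Phi E)=R\Gamma(Y,E)$.

Since $V\otimes\delta=\delta^{\oplus3}$, we have $\kappa_{n\delta}=f$. Consider the line $\theta_t=\theta-tf$, and put $t_*=\theta(\delta)$ and $\theta_*=\theta_{t_*}$. Then $\ker\theta_*=\Z\delta$, and $\theta_*(U_i)>0$ for $i\ne0$. Let $M_*^\pm(d)$ be the moduli spaces on the two sides of this wall. The line reaches $M_*^+(d)$ first.

\begin{lem}\label{points}
The critical locus of $W$ on $M_*^+(n\delta)$ is $\Hilb^n(Y)$.
\end{lem}

\begin{proof}
A proper submodule of a cluster has no invariants, so clusters are $\theta_*$-stable. Suppose $S$ is a $\theta_*$-stable sheaf which is not of the form $\Phi\cO_y$. Its class is $m\delta$ with $m>0$. By stability and Serre duality, $\Ext^j(S,\Phi\cO_y)=0$ for all $y$ unless $j\in\{1,2\}$. Hence $\Phi^{-1}S$ is locally a complex of vector bundles in degrees $-2$ and $-1$. Its support is proper, so the differential is injective and $\Phi^{-1}S=E[1]$ for a sheaf $E$.

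The bundles $\cO\otimes U_i$ generate $K_0(\X)$. For every line bundle $\mathcal L$ on $Y$ we therefore have
\[
\chi_Y(\mathcal L,E[1])=\chi_\X(\Phi\mathcal L,S)=m\chi_\X(\Phi\mathcal L,\Phi\cO_y)=m>0 .
\]
This fails when $\mathcal L^{-1}$ is sufficiently ample. So there is no such $S$, and $\Phi$ identifies zero-dimensional sheaves on $Y$ with $\theta_*$-semistable sheaves on $\X$.

A framed sheaf $\cO_\X\to N$ of class $n\delta$ is $\theta_*$-semistable exactly when $N$ is. It then corresponds to a map $\cO_Y\to E$, with $E$ of length $n$. It lies in $M^+_*$ exactly when this map is onto. As in \cite[Remark 2.5]{Cal}, the Fourier--Mukai equivalence also identifies flat families, so the two moduli functors agree.
\end{proof}

We set $\cDT_Y(n\delta)=\MF(M_*^+(n\delta))$. This does not depend on the choice of $\theta$, since $\MF$ depends only on a neighbourhood of the critical locus.

\begin{thm}\label{main}
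In Situation \ref{orb}, the category $\cDT_\X(d)$ has the decomposition \eqref{star}, indexed by the broken lines of class $d$. For every $n$, the category $\cDT_Y(n\delta)$ is a semiorthogonal component of $\cDT_\X(n\delta)$. The remaining components are those of the broken lines with $t_1<t_*$.
\end{thm}

\begin{proof}
The first statement is Theorem \ref{flow}. For $d=n\delta$, the initial ray in its proof is $\theta_t$. Stop just before $t_*$. The component from which no quasi-BPS factor has been split off is $D(M_*^+(n\delta))$. The other components decompose into the broken lines with $t_1<t_*$. Now apply $\MF$.
\end{proof}

\begin{rmk}
The lines do bend. Let $G=\Z/3$ act by scalars, with arrows $i\to i+1$, and let $d=(1,1,0)$. Then $\Hilb_\X(d)=\mathbb P^2$ and $\kappa_d=(-2,3,0)$. The ray first meets the wall of $U_1$, where $\mu_1\in\{\frac12,\frac32,\frac52\}$. It turns to the direction $-(1,3,-3)$ and ends on the wall of $U_0$, with $\mu_2=\frac12$. These three broken lines give a full exceptional collection in $D(\mathbb P^2)$.
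\end{rmk}

\subsection*{The hard Lefschetz case}
Assume from now on that $\X$ is hard Lefschetz. Then $V\cong V^\vee$ \cite{BG}, so $Q$ is symmetric and $\kappa_d=f$ for all $d$. Every broken line lies on the line $\theta_t$.

Let $\hat\Phi=\mathbb D\Phi\mathbb D$, where $\mathbb D$ is the derived dual. By \cite[Theorem 1.4]{Cal}, $\Phi$ and $\hat\Phi$ identify $\Coh(\X)$ with the perverse hearts ${}^0\!\Per(Y/X)$ and ${}^{-1}\!\Per(Y/X)$ respectively. Each heart is a tilt $\la\mathcal F[1],\mathcal T\ra$ of $\Coh(Y)$, and the torsion class $\mathcal T$ contains $\cO_Y$ and all zero-dimensional sheaves \cite[\S3.1]{VdB}.

A properly supported complex on $Y$ has a curve class $\beta$ and an Euler characteristic $n$. Let $\phi(\beta,n)$ be the class of its image under $\Phi$. The class of its image under $\hat\Phi$ is then $\phi(-\beta,n)^\vee$, where $\vee$ denotes the dual representation. Define a second line by $\hat\theta_t(e)=-\theta_t(e^\vee)$, and let $\hat M_*^\pm$ be the two sides of its wall at $t=t_*$.

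\begin{lem}\label{curves}
The critical loci of $W$ on $M_*^+(\phi(\beta,n))$ and $M_*^-(\phi(\beta,n))$ are the Hilbert scheme and the space of stable pairs of class $(\beta,n)$ on $Y$. The critical locus on $\hat M_*^-(\phi(-\beta,n)^\vee)$ is the same space of stable pairs.
\end{lem}

\begin{proof}
By Riemann--Roch, $\theta_*(\phi(\beta,n))=\omega\cdot\beta$, where $\omega=\sum\theta(U_i)c_1(T_i)$ is positive on proper curves. Let $E$ be a properly supported perverse coherent sheaf. Then $H^{-1}(E)[1]$ is a subobject of $E$. The sheaf $H^{-1}(E)$ has no zero-dimensional subsheaves, so $\theta_*$ is negative on this subobject unless it is zero.

Suppose $s\colon\cO_Y\to E$ is semistable. By the above, $E$ is a sheaf. The image and the cokernel of $s$ in $\Coh(Y)$ lie in $\mathcal T$, so the cokernel is also a perverse quotient of $E$. Thus $\theta_*\le0$ on the cokernel, which must be zero-dimensional.

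Conversely, suppose $E$ is a sheaf and $s$ has zero-dimensional cokernel. Then $E\in\mathcal T$. Its perverse subobjects are sheaves, so they have $\theta_*\ge0$. If $E'$ is a perverse quotient killing $s$, then $H^0(E')$ is zero-dimensional, so $\theta_*(E')\le0$. In both cases equality holds exactly for zero-dimensional sheaves. Hence $s$ is semistable. It lies in $M_*^+$ if and only if it is onto, and in $M_*^-$ if and only if $E$ is pure.

The same argument applies to $\hat\Phi$, since $\hat\theta_{t_*}(\phi(-\beta,n)^\vee)=\omega\cdot\beta$. Families are identified as in Lemma \ref{points}.
\end{proof}

Accordingly we put
\[
\cDT_Y(d)=\MF(M_*^+(d)),\qquad\cPT_Y(d)=\MF(M_*^-(d)),\qquad\cPT_Y^\vee(d)=\MF(\hat M_*^-(d^\vee)).
\]
Consider finite sets $\tau=\{(e_s,\mu_s)\}$ such that $0<\mu_s\le f(\gamma_s)$ and the pairs $(\gamma_s,\mu_s)$ are distinct. Put $|\tau|=\sum e_s$. The line $\theta_t$ meets the wall of $e_s$ at time $\theta(e_s)/f(e_s)$. Let $\bS_\tau$ be the $\boxtimes$-product of the categories $\bS(e_s,\mu_s)$ at these points. Write $\tau<t_*$, or $\tau=t_*$, if all these times are less than $t_*$, or equal to $t_*$. The empty set satisfies both conditions.

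\begin{thm}\label{HL}
If $\X$ is hard Lefschetz, there are semiorthogonal decompositions
\begin{align*}
\cDT_\X(d)&=\big\la\MF\big(\bS_\tau\boxtimes D(M^+_*(d-|\tau|))\big)\big\ra_{\tau<t_*},
&\cPT^\vee_Y(d)&=\big\la\MF(\bS_\tau)\big\ra_{\tau<t_*,\ |\tau|=d},\\
\cDT_Y(d)&=\big\la\MF\big(\bS_\tau\boxtimes D(M^-_*(d-|\tau|))\big)\big\ra_{\tau=t_*},
&\cDT_Y(n\delta)&=\big\la\MF(\bS_\tau)\big\ra_{\tau=t_*,\ |\tau|=n\delta}.
\end{align*}
Moreover \eqref{Ccat} holds.
\end{thm}

\begin{proof}
For the left column, apply Theorem \ref{cross} to the walls of $\theta_t$ with $0<t<t_*$, and to the wall at $t_*$. The decomposition of $\cDT_Y(n\delta)$ is a special case, because $M_*^-(m\delta)$ is empty for $m>0$.

For $\cPT^\vee_Y$, let $t$ decrease from just below $t_*$. Then $\hat\theta_t$ moves in the direction $-f$, and we argue as in Theorem \ref{flow}. This line meets the wall of $e^\vee$ at the time $\theta(e)/f(e)$. Sending $(x,y,z)$ to minus its transpose gives an isomorphism $\fM^{\theta_t}(e)\cong\fM^{\hat\theta_t}(e^\vee)$ which preserves $W$ and changes the sign of $\ell$. Up to a line bundle, it identifies $\bS(e,\mu)$ with $\bS(e^\vee,-\mu)$. Since $\mu\mapsto-\mu$ permutes $\R/f(\gamma)\Z$, the components are the stated ones.

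Finally, by the last clause of Theorem \ref{cross}, the decompositions in the right column persist after taking $\boxtimes$ with $D(M_*^\pm)$. Comparing with the left column gives \eqref{Ccat}.
\end{proof}

The numerical formula now follows.

\begin{cor}
If $\X=[\C^3/G]$ is hard Lefschetz, then \eqref{C} holds.
\end{cor}

\begin{proof}
Periodic cyclic homology of $\Z/2$-graded categories is additive in semiorthogonal decompositions. For a smooth quasi-projective $M$, its value on $\MF(M)$ is the vanishing cycle cohomology of $W$ \cite{Efi}. As $W$ is homogeneous, its only critical value is zero. By \cite{Beh}, the Euler characteristic is therefore $(-1)^{\dim M}$ times the Behrend-weighted Euler characteristic of the critical locus.

In class $d$ we have $\dim M=f(d)-\chi(d,d)$. This is unchanged by $d\mapsto d^\vee$, and it is additive in $d$ modulo $2$ because $Q$ is symmetric. So the signs cancel, and \eqref{Ccat} gives
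\[
DT_0(\X)=PT^\vee_{\rm exc}(Y)\,DT_{\rm exc}(Y),\qquad DT_{\rm exc}(Y)=DT_0(Y)\,PT_{\rm exc}(Y).
\]
Apply $\vee$ to the second identity and substitute it into the first.
\end{proof}

\end{document}
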